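# A short proof of Rigot's theorem on monotone sets in Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigot proved that monotone subsets of a Carnot group have locally finite perimeter and minimize it locally. She also proved that, under an openness condition (H), their measure-theoretic interior and support are precisely monotone representatives. We derive these results directly from one three-point inequality. The proof uses no kinematic formula, isoperimetric inequality, coarea formula or Sard theorem. It also shows that precisely monotone representatives exist in every Carnot group, without (H).

## 1. Introduction

### Setting

Let $G$ be a Carnot group with identity $o$, Lie algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_\ell$, dilations $\delta_r$, homogeneous dimension $Q$ and Haar measure $\mu$. The measure $\mu$ is both left- and right-invariant, and integrals over $G$ are taken with respect to it. Write $e^X=\exp X$. Fix any scalar product on $\mathfrak g_1$, with orthonormal basis $(Y_i)$. Fix also any left-invariant homogeneous distance $d$, with open balls $B(x,r)$.

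A *line* is a set $xe^{\mathbb RX}$ with $X\in\mathfrak g_1\setminus\{0\}$. For a unit vector $X\in\mathfrak g_1$, the lines with direction $X$ are parametrized by $N_X=\exp(X^\perp\oplus\mathfrak g_2\oplus\dots\oplus\mathfrak g_\ell)$. The map $(y,t)\mapsto ye^{tX}$ identifies $N_X\times\mathbb R$ with $G$, and a product of Haar measures with $\mu$.

Following Cheeger and Kleiner [4], a measurable set $E$ is *monotone* if, for a.e. unit $X$ and a.e. $y\in N_X$, the function $t\mapsto 1_E(ye^{tX})$ agrees a.e. with a monotone function. A set is *h-convex* if it meets every line in a connected set. It is *precisely monotone* if both it and its complement are h-convex.

A *representative* of $E$ is a set that differs from $E$ by a null set. Let $\operatorname{spt}_\mu E$ be the support of the restriction of $\mu$ to $E$, and put
$$\operatorname{Int}_\mu E=G\setminus\operatorname{spt}_\mu E^c,\qquad \partial_\mu E=\operatorname{spt}_\mu E\cap\operatorname{spt}_\mu E^c .$$
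Let $E_1$ and $E_0$ be the sets of points where $E$ has density $1$ and $0$.

The perimeter of a measurable set $F$ in an open set $\Omega$ is
$$\operatorname{Per}(F,\Omega)=\sup\Big\{\int_F\sum_iY_i\varphi_i:\ \varphi_i\in C_c^1(\Omega),\ \sum_i\varphi_i^2\le1\Big\}.$$
A set $E$ of locally finite perimeter is a *local minimizer* if $\operatorname{Per}(E,\Omega)\le\operatorname{Per}(F,\Omega)$ whenever $E\triangle F\Subset\Omega\Subset G$.

Finally, define $\Gamma_p:\mathfrak g_1^p\to G$ by $\Gamma_p(X_1,\dots,X_p)=e^{X_1}\cdots e^{X_p}$, and consider the condition

**(H)** For each $X\in\mathfrak g_1\setminus\{0\}$ there is $p\ge2$ such that $\Gamma_p$ maps every neighbourhood of $(X,\dots,X)$ onto a neighbourhood of $e^{pX}$.

### The theorem

**Theorem.** *Let $E$ be a monotone subset of a Carnot group $G$.*

**(a)** *$E$ has locally finite perimeter and is a local minimizer.*

**(b)** *There is $\varepsilon=\varepsilon(G,d)>0$ such that, for all $x\in\partial_\mu E$ and $r>0$,*
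$$\min\{\mu(E\cap B(x,r)),\,\mu(E^c\cap B(x,r))\}>\varepsilon\,\mu(B(x,r)).$$
*Moreover, $\operatorname{Int}_\mu E=E_1$ and $\operatorname{spt}_\mu E=G\setminus E_0$. These two sets are representatives of $E$. The first is the interior of the second, the second is the closure of the first, and both have boundary $\partial_\mu E$.*

**(c)** *If* (H) *holds, then $\operatorname{Int}_\mu E$ and $\operatorname{spt}_\mu E$ are precisely monotone.*

**(d)** *Whether or not* (H) *holds, $E$ has a precisely monotone representative $P$ with $\operatorname{Int}_\mu E\subset P\subset\operatorname{spt}_\mu E$.*

### Previous results

Parts (a)–(c) are due to Rigot [14, Theorems 1.1–1.3 and 1.5, Corollary 1.6]. To my knowledge, hers is the only previous proof in this generality.

Before that, Cheeger and Kleiner [4] had classified the monotone subsets of the Heisenberg group. Minimality had been proved by Young [15] for monotone sets of locally finite perimeter in that group, and by Morbidelli and Rigot [12] for measurable precisely monotone sets in step 2. Both of these minimality proofs use the kinematic formula. Condition (H) holds in step 2 [11] and fails in some groups of higher step [9]. Its relation to other openness conditions is studied in [8].

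### What is new

Each of the three stages of Rigot's proof is replaced by a more elementary argument.

| Part | Proof in [14] | Proof here |
|---|---|---|
| (a) | Montefalcone's kinematic formula [10] and perimeter on individual lines | A summation by parts |
| (b) | Part (a), the relative isoperimetric inequality [6], a localization lemma of Ambrosio [1] and a differential inequality | Iteration of the three-point inequality, with no use of perimeter |
| (c) | An almost-everywhere propagation argument modelled on [4, Lemma 5.9], Sard's theorem and the coarea formula | A pointwise argument about two open sets |

Part (d) appears to be new. It answers, in all Carnot groups, the question that motivated [14]: do monotone sets have precisely monotone representatives? We do not decide whether (c) itself holds without (H).

Beyond basic Lie theory and integration, the only tools are the Riesz representation theorem and Lebesgue's density theorem for doubling measures.

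Rigot obtains (b) from a statement about arbitrary local minimizers [14, Theorem 1.3]. We do not need that statement, but the appendix gives a self-contained proof, so that all the theorems of [14] are covered.

### Sources of ideas

The sign function in Section 3 is a discrete calibration, in the spirit of the nonlocal calibrations discussed in [3]. Section 4 is an almost-everywhere counterpart of Rickly's density estimate for h-convex sets [13], which was applied to precisely monotone sets in [12]. The broken lines in Section 5 come from [4, 9, 11]. Almost-everywhere inequalities between right translates were used for constant-normal sets in [2]. The ultrafilter in (d) is the classical device for constructing invariant liftings [7].

## 2. The three-point inequality

**Lemma 1.** *Let $E$ be monotone and let $u$ be $1_E$ or $1_{E^c}$. For every $X\in\mathfrak g_1$ and all $s,t\ge0$,*
$$u(x)\le u(xe^{-sX})+u(xe^{tX})\qquad\text{for a.e. }x\in G.\tag{1}$$

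*Proof.* We may assume $|X|=1$. A nonnegative monotone function $f$ on $\mathbb R$ satisfies $f(\tau)\le f(\tau-s)+f(\tau+t)$. So for a.e. unit $X$, the inequality holds at a.e. point of a.e. line with direction $X$. By Fubini's theorem it then holds a.e. in $G$. These $X$ are dense in the unit sphere, and the right side of (1) depends continuously on $X$ in $L^1_{\rm loc}(G)$. Hence (1) holds for every $X$. ∎

From now on we use only (1). It is preserved when $E$ is dilated or changed by a null set. In particular, we may assume that $E$ is Borel.

## 3. Minimality

For $X\in\mathfrak g_1$, put
$$V_X(F,\Omega)=\sup\Big\{\int_FX\varphi:\ \varphi\in C_c^1(\Omega),\ |\varphi|\le1\Big\},\qquad \Delta_hv(x)=v(xe^{hX})-v(x).$$
Clearly $\operatorname{Per}(F,\Omega)\le\sum_iV_{Y_i}(F,\Omega)$.

Suppose $\operatorname{Per}(F,\Omega)<\infty$. The Riesz theorem gives a measure $\lambda$ on $\Omega$ of mass $\operatorname{Per}(F,\Omega)$, and a field of unit vectors $\mathbf n:\Omega\to\mathfrak g_1$, such that $\int_FX\varphi=\int\varphi\,\langle X,\mathbf n\rangle\,d\lambda$. Thus $V_X(F,\Omega)=\int|\langle X,\mathbf n\rangle|\,d\lambda$. Integrating over the unit sphere gives
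$$\int_{|X|=1}V_X(F,\Omega)\,dX=\kappa\operatorname{Per}(F,\Omega),\tag{2}$$
where $\kappa>0$ depends only on $\dim\mathfrak g_1$.

We also need the usual comparison between derivatives and difference quotients.

**Lemma 2.** *Let $F$ be measurable and let $U\subset\Omega$ be open. Then*

(i) $V_X(F,U)\le\liminf_{h\downarrow0}\frac1h\int_U|\Delta_h1_F|$;

(ii) $\frac1h\int_U|\Delta_h1_F|\le V_X(F,\Omega)$, *provided $h>0$ and $Ue^{tX}\subset\Omega$ for $0\le t\le h$.*

*Proof.* For $\varphi\in C^1_c(U)$ with $|\varphi|\le1$, put $\varphi_h(x)=\frac1h\int_0^h\varphi(xe^{-tX})\,dt$. Then $X\varphi_h=-\frac1h\Delta_{-h}\varphi$, so right invariance gives
$$\int_FX\varphi_h=-\frac1h\int_U\varphi\,\Delta_h1_F .$$
Letting $h\downarrow0$ proves (i). In (ii) we have $\varphi_h\in C^1_c(\Omega)$ and $|\varphi_h|\le1$, so the left side is at most $V_X(F,\Omega)$. Take the supremum over $\varphi$. ∎

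**Proof of (a).** Let $u=1_E$, and fix $X\in\mathfrak g_1$ and $h>0$. By (1), for a.e. $x$ the sequence $(u(xe^{khX}))_{k\in\mathbb Z}$ has no subsequence $0,1,0$ or $1,0,1$. It is therefore monotone. Put $\theta(x)=1$ if this sequence is nondecreasing, and $\theta(x)=-1$ otherwise. Then $\theta$ is measurable and $\theta(xe^{hX})=\theta(x)$, so
$$|\Delta_hu|=\theta\,\Delta_hu=\Delta_h(\theta u)\qquad\text{a.e.}$$

Given an open set $U\Subset G$, choose $\psi\in C^1_c(G)$ with $\psi\ge1_U$. Then
$$\int_U|\Delta_hu|\le\int\psi\,\Delta_h(\theta u)=\int\theta u\,\Delta_{-h}\psi\le h\int|X\psi| .$$
By Lemma 2(i), $V_X(E,U)<\infty$ for every $X$. So $E$ has locally finite perimeter.

Now let $E\triangle F\Subset\Omega\Subset G$ and $v=1_F$. We may assume $\operatorname{Per}(F,\Omega)<\infty$. Choose an open set $U$ with $E\triangle F\Subset U\Subset\Omega$. For small $h$, the function $\theta\,\Delta_h(u-v)=\Delta_h(\theta(u-v))$ vanishes outside $U$. Its integral is zero by right invariance. Hence, by Lemma 2(ii), for small $h$,
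$$\int_U|\Delta_hu|=\int_U\theta\,\Delta_hu=\int_U\theta\,\Delta_hv\le\int_U|\Delta_hv|\le h\,V_X(F,\Omega).$$
Lemma 2(i) gives $V_X(E,U)\le V_X(F,\Omega)$. Letting $U$ increase to $\Omega$, we get $V_X(E,\Omega)\le V_X(F,\Omega)$ for every $X$. By (2), $\operatorname{Per}(E,\Omega)\le\operatorname{Per}(F,\Omega)$. ∎

## 4. Density

Sections 4 and 5 are independent of Section 3. The next lemma is a standard form of the fact that $\mathfrak g_1$ generates $\mathfrak g$.

**Lemma 3.** *There is $m$ such that $\Gamma_m^{-1}(N)$ is Lebesgue-null for every null set $N\subset G$.*

*Proof.* Consider the vectors $\operatorname{Ad}_wZ$, where $Z\in\mathfrak g_1$ and $w$ is a finite product of elements of $\exp\mathfrak g_1$. Their span contains $\mathfrak g_1$. For each $X\in\mathfrak g_1$ it is invariant under $\operatorname{Ad}_{e^{tX}}$, hence under $\operatorname{ad}_X$. So it equals $\mathfrak g$, and we can choose a basis $\operatorname{Ad}_{w_1}Z_1,\dots,\operatorname{Ad}_{w_n}Z_n$ of $\mathfrak g$.

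The map $(t_1,\dots,t_n)\mapsto\prod_iw_ie^{t_iZ_i}w_i^{-1}$ has invertible differential at $0$, and it is the composition of an affine map with some $\Gamma_m$. So this $\Gamma_m$ is a submersion at some point. It is polynomial in exponential coordinates, so it is a submersion outside a closed null set. Submersions pull null sets back to null sets. ∎

**Proof of (b).** Choose a ball $D\subset\mathfrak g_1$ centred at $0$ such that $\Gamma_m(D^m)\subset B(o,1)$. Let $\nu$ be the image under $\Gamma_m$ of the uniform probability measure on $D^m$. It is concentrated on $B(o,1)$, and $\nu\ll\mu$ by Lemma 3. So there is $\varepsilon=\varepsilon(G,d)>0$ such that, for Borel sets $T$,
$$\nu(T)\ge2^{-m}\quad\Longrightarrow\quad\mu(T\cap B(o,1))\ge2\varepsilon\,\mu(B(o,1)).\tag{3}$$

Fix $X_1,\dots,X_m\in\mathfrak g_1$. Iterating (1) with $s=t=1$ gives
$$1_E(x)\le\sum_{\pm}1_E\big(xe^{\pm X_1}\cdots e^{\pm X_m}\big)\qquad\text{for a.e. }x,$$
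where the sum runs over all $2^m$ choices of signs. Average over $D^m$. Since $D=-D$, Fubini's theorem gives
$$1_E(x)\le2^m\,\nu(x^{-1}E)\qquad\text{for a.e. }x.$$
By (3), $\mu(E\cap B(x,1))\ge2\varepsilon\,\mu(B(o,1))$ for a.e. $x\in E$. The left side is continuous in $x$, so the inequality holds for every $x\in\operatorname{spt}_\mu E$. Applying this to $\delta_{1/r}E$ and to its complement proves the density estimate.

Put
$$A=\operatorname{Int}_\mu E,\qquad A'=\operatorname{Int}_\mu E^c .$$
These sets are open, and $G$ is the disjoint union of $A$, $A'$ and $\partial_\mu E$. The density of $E$ is $1$ on $A$ and $0$ on $A'$. By the estimate, it is neither $0$ nor $1$ on $\partial_\mu E$. So $A=E_1$ and $A'=E_0$.

By Lebesgue's density theorem, $A$ and $A'$ are representatives of $E$ and $E^c$. The measure-theoretic support of an open set is its closure. Therefore
$$\overline A=\operatorname{spt}_\mu E=G\setminus A',\qquad\overline{A'}=\operatorname{spt}_\mu E^c=G\setminus A.\tag{4}$$
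It follows that $G\setminus A'$ has interior $A$, and that $\partial A=\partial A'=\partial_\mu E$. ∎

## 5. Precise monotonicity

Let $a,b,c$ lie in this order on any line. Substituting $x=gb$ in (1) gives, for $u=1_E$ and for $u=1_{E^c}$,
$$u(gb)\le u(ga)+u(gc)\qquad\text{for a.e. }g\in G.\tag{5}$$
A point $x$ lies in $A$ exactly when $1_{E^c}(gx)=0$ for a.e. $g$ in some neighbourhood of $o$. So (5) shows that $a,c\in A$ implies $b\in A$. Thus $A$ is h-convex, and likewise so is $A'$.

**Proof of (c).** It remains to show that $G\setminus A$ and $G\setminus A'$ are h-convex. By symmetry it is enough to treat the first. Suppose that $b\in A$ lies on a line between two points $a,c\notin A$.

Write $c=be^X$, and take $p$ from (H). For $(X_1,\dots,X_p)\in\mathfrak g_1^p$, put
$$c_0=c,\qquad c_k=c_{k-1}e^{X_k},\qquad b_k=c_{k-1}e^{-kX_k}\qquad(1\le k\le p).$$
At $(X,\dots,X)$, every $b_k$ equals $b$. Since $A$ is open, there is a neighbourhood $W$ of $(X,\dots,X)$ on which every $b_k$ lies in $A$.

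The point $c_{k-1}$ lies on a line between $b_k$ and $c_k$. So on $W$, $c_k\in A$ implies $c_{k-1}\in A$. Since $c_0\notin A$, we get $c_p\notin A$. In other words, $c\,\Gamma_p(W)$ misses $A$. By (H) this set is a neighbourhood of $ce^{pX}$, so $ce^{pX}\in G\setminus\overline A=A'$ by (4).

Thus the line through $a,b,c$ contains a point of $A'$ beyond $c$. By the same argument it contains a point of $A'$ beyond $a$. Since $A'$ is h-convex, $b\in A'$. This contradicts $b\in A$. ∎

**Proof of (d).** The subsets of $G$ that contain almost every point of some neighbourhood of $o$ form a proper filter. Extend it to an ultrafilter $\mathcal U$, and define $P$ by
$$1_P(x)=\lim_{g\to\mathcal U}1_E(gx).$$
Then $A\subset P\subset G\setminus A'$. By (b), $P$ is $\mu$-measurable and is a representative of $E$.

Every set of full measure belongs to $\mathcal U$. So for each triple $a,b,c$, inequality (5) passes to the limit:
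$$1_P(b)\le1_P(a)+1_P(c),\qquad1_{P^c}(b)\le1_{P^c}(a)+1_{P^c}(c).$$
These inequalities say that $P^c$ and $P$ are h-convex. ∎

This completes the proof of the Theorem.

## Appendix. Arbitrary local minimizers

Nothing above depends on this appendix. The argument is De Giorgi's classical one. It needs only the global isoperimetric inequality, which follows from Lemmas 2 and 3 by the averaging method of Coulhon and Saloff-Coste [5].

**Proposition** ([14, Theorem 1.3]). *The conclusions of* (b) *hold for every local minimizer $E$, with $\varepsilon$ depending only on $G$, $d$ and the scalar product. Moreover, $\operatorname{spt}\operatorname{Per}(E,\cdot)=\partial_\mu E$.*

*Proof.* Below, $C$ denotes constants independent of the sets and radii involved.

*Isoperimetric inequality.* Let $0<\mu(F)<\infty$, and put $\tau(g)=\int|1_F(xg)-1_F(x)|\,d\mu(x)$. Then $\tau(gg')\le\tau(g)+\tau(g')$. Lemma 2(ii) gives $\tau(e^X)\le|X|\operatorname{Per}(F,G)$ for $X\in\mathfrak g_1$. Hence $\tau\le mr\operatorname{Per}(F,G)$ on the compact set
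$$K_r=\{\Gamma_m(X_1,\dots,X_m):|X_i|\le r\}=\delta_rK_1 .$$
By Lemma 3, $\mu(K_1)>0$. Choose $r$ so that $\mu(K_r)=r^Q\mu(K_1)=2\mu(F)$. For each $x\in F$, at least half of $xK_r$ lies outside $F$. So the mean of $\tau$ over $K_r$ is at least $\mu(F)/2$. Therefore $\mu(F)\le2mr\operatorname{Per}(F,G)$, that is,
$$\mu(F)^{1-1/Q}\le C\operatorname{Per}(F,G).\tag{6}$$

*Density.* Suppose $o\in\operatorname{spt}_\mu E$. Fix a function $\rho$ that is smooth and positive on $G\setminus\{o\}$ and satisfies $\rho\circ\delta_r=r\rho$. Normalize it so that $D_r=\{\rho\le r\}\subset B(o,r)$. Its horizontal gradient $\nabla\rho=(Y_i\rho)_i$ is homogeneous of degree $0$, hence bounded. The function $f(r)=\mu(E\cap D_r)$ is positive and nondecreasing for $r>0$.

Let $f$ be differentiable at $r$, let $\Omega=\{\rho<r+1\}$, and let $0<h<1$. Choose a smooth function $\varphi$ of $\rho$ such that $0\le\varphi\le1$, $\varphi=1$ on $D_r$, $\varphi=0$ outside $D_{r+h}$, and $|\nabla\varphi|\le C/h$. By the product rule, the horizontal total variations of $\varphi1_E$ and $(1-\varphi)1_E$ in $\Omega$ add up to at most
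$$\operatorname{Per}(E,\Omega)+2\int_E|\nabla\varphi|\le\operatorname{Per}(E,\Omega)+C\,\frac{f(r+h)-f(r)}h .$$
Let $h\downarrow0$. Lower semicontinuity of the variation gives
$$\operatorname{Per}(E\cap D_r,\Omega)+\operatorname{Per}(E\setminus D_r,\Omega)\le\operatorname{Per}(E,\Omega)+Cf'(r).$$
By minimality, the second term is at least $\operatorname{Per}(E,\Omega)$. Since $D_r\Subset\Omega$, we obtain $\operatorname{Per}(E\cap D_r,G)\le Cf'(r)$.

By (6), $(f^{1/Q})'\ge1/C$ a.e. Since $f^{1/Q}$ is nondecreasing, $f(r)\ge(r/C)^Q$. Left translates and complements of local minimizers are local minimizers, so the density estimate in (b) follows. The rest of (b) was deduced in Section 4 from that estimate alone.

*Support of the perimeter.* Let $U$ be open and connected. Then $\operatorname{Per}(E,U)=0$ exactly when the distributions $X1_E$ vanish in $U$ for all $X\in\mathfrak g_1$. Taking brackets, this is equivalent to their vanishing for all $X\in\mathfrak g$, hence to $1_E$ being a.e. constant in $U$. So $\operatorname{spt}\operatorname{Per}(E,\cdot)=\partial_\mu E$. ∎
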